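\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qf}{\mathsf{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Perr}{P_{\mathrm{err}}}

\begin{document}
\title{The Capacity--Key Tradeoff of Covert Communication over Adversarially Jammed Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
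\maketitle

\begin{abstract}
Alice may send a message to Bob while an adversary James, who sees a noisy copy of her input, tries both to detect the transmission and to jam it. For the binary version of this problem, Zhang, Bakshi and Jaggi found the covert capacity when the shared key has length at least $6\log n$ and the channel parameters lie in a certain region. We determine the capacity for all channel parameters and all key lengths, with and without private randomness at the encoder. A key of length $\frac12\log n+\omega(1)$ is necessary. It is as good as any key of length $o(\sqrt n)$, except for deterministic encoders on one curve of parameters, where the threshold is $\omega(n^{1/4})$. Private randomness strictly enlarges the set of channels for which a short key suffices. These results follow from a single-letter formula for the tradeoff between throughput and key rate when James observes a general discrete memoryless channel and controls a general arbitrarily varying channel, a setting that the same authors left open.
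\end{abstract}

\section{Introduction}\label{sec:intro}
In covert communication the transmitter must hide that she is transmitting at all. Over most noisy channels this limits her to the order of $\sqrt n$ bits in $n$ channel uses~\cite{BGT,CBJ}. The best constant in front of $\sqrt n$ is called the covert capacity, and it is well understood when the adversary only listens~\cite{Bloch,WWZ,TB}.

Zhang, Bakshi and Jaggi~\cite{ZBJ} introduced an adversary who also jams. In their channel ADVC$(p|q)$, James sees Alice's binary input through a BSC$(q)$ and then flips up to $pn$ of the bits that Bob receives. Alice and Bob share a key of length $\Delta(n)\approx\sigma\sqrt n$. The results of~\cite{ZBJ} involve a weight parameter $t$ and two divergences $I_B$ and $I_J$, recalled in Section~\ref{sec:binary}. Communication is impossible if $p\ge q$ or $\Delta(n)<\frac12\log n$. For $p<q$ the capacity is at most $tI_B$, and their main theorem shows that it equals $tI_B$ if
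\begin{equation}\label{eq:old}
\Delta(n)\ge 6\log n\qquad\text{and}\qquad I_B+\sigma/t>I_J .
\end{equation}
They remark that $6$ can be lowered to $2.5+\delta$. Three questions remain: the capacity outside the region~\eqref{eq:old}, the exact amount of key required, and the extension to general channels, which is the first open problem listed in~\cite{ZBJ}. This paper addresses all three.

\subsection{Main contribution}
\begin{enumerate}
\item Theorem~\ref{thm:short} shows that $\Delta(n)-\frac12\log n\to\infty$ is necessary on every additive channel, including ADVC$(p|q)$.
\item Theorems~\ref{thm:upper} and~\ref{thm:ach} give matching bounds for general finite alphabets, for both deterministic and stochastic encoders. They determine the capacity at every key rate $\sigma>0$. For \emph{regular} channels, which include ADVC$(p|q)$ and all channels with positive transition probabilities, they determine it for every key length with $\Delta(n)-\frac12\log n\to\infty$.
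\item Theorem~\ref{thm:binary} gives the capacity of ADVC$(p|q)$ explicitly, with no case left open.
\begin{itemize}
\item The first condition in~\eqref{eq:old} is replaced by the optimal one, $\Delta(n)-\frac12\log n\to\infty$.
\item The capacity is positive whenever $p<q$ and $\sigma>0$.
\item With private randomness, a logarithmic key gives positive throughput on some channels with $I_B<I_J$. On these channels no deterministic encoder does so with a key of length $o(\sqrt n)$.
\end{itemize}
\end{enumerate}

\subsection{Related Work \& Comparisons}
\noindent\textbf{Covert communication with a limited key:} For a passive adversary, Bloch~\cite{Bloch} found the key rate needed at the largest throughput. The tradeoff at smaller key rates, under a relative entropy constraint, appears in~\cite{TL,BSW,BSW2}. The formula in Theorem~\ref{thm:binary}(a) has the same piecewise linear form. The model of~\cite{BSW} allows local randomness, but its single-user formula is the deterministic one and does not show the gain found in Theorem~\ref{thm:binary}(b). Covertness in variational distance was analyzed by Tahmasbi and Bloch~\cite{TB}, whose linear detector we use, and the exact second-order term for binary-input passive channels was recently found in~\cite{ZZL}.

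\noindent\textbf{Myopic adversaries:} Without covertness, arbitrarily varying channels (AVCs) with a noisy view of the input were studied in~\cite{Sarwate,DJL}. From~\cite{DJL,ZBJ} we take the idea that, when many codewords are plausible to James, concentration is strong enough for a union bound over all his observations and actions.

\noindent\textbf{Usage of shared key:} The scheme of~\cite{ZBJ} list-decodes and then checks a hash. We instead draw an independent subcode for each key, in the spirit of Ahlswede's elimination technique~\cite{Ahlswede}; see~\cite{BBJ} for key lengths in non-covert AVCs. A fixed attack defeats a subcode with probability $e^{-\Theta(\sqrt n)}$, and there are $e^{O(n)}$ attacks. This is why $\omega(\sqrt n)$ key values suffice.

\noindent\textbf{Stochastic encoders:} Channel prefixing and the telescoping argument in Lemma~\ref{lem:tensor} go back to Csisz\'ar and K\"orner~\cite{CK}. Sparse auxiliary variables of the shape used here appear in the work of Steinberg and Wigger on covert broadcasting~\cite{SW}. The main difficulty in our converse is that a bound on variational distance gives no bound on relative entropy. Variance estimates for output log-likelihoods are a known tool in such situations~\cite{PV}, but the usual fluctuation $\sqrt n$ is as large as our whole throughput. Lemma~\ref{lem:var} uses the sparsity of the input to reduce it to about $n^{1/4}$.

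\subsection{Organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:p1}--\ref{sec:p4} prove Theorems~\ref{thm:short}--\ref{thm:binary} in order. Section~\ref{sec:conc} lists what remains open. Two technical lemmas are proved in the appendices.

\section{Model}\label{sec:model}
All alphabets are finite and logarithms are natural. Boldface letters denote vectors of length $n$. We write $\D$ for relative entropy, $\V$ for variational distance, $\Qf$ for the standard Gaussian tail function, and $Pf$ for the mean of a function $f$ under $P$. For a channel $(R_x)_{x\in\mathcal X}$ and measures $\beta$ on $\mathcal X$ and $\nu$ on $\mathcal X^n$, we put
\[
R_\beta=\sum_x\beta(x)R_x,\qquad R_\x=R_{x_1}\times\dots\times R_{x_n},\qquad R_\nu=\sum_\x\nu(\x)R_\x .
\]

\noindent\textbf{Encoder:} The input alphabet $\mathcal X$ contains an innocent symbol $0$. The weight of $\x$ is its number of nonzero entries. The key $K$ is a uniform bit string taking $L$ values. We write
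\[
\Delta(n)=\log L,\qquad \sigma=\liminf_{n\to\infty}\Delta(n)/\sqrt n\in[0,\infty].
\]
Thus $\Delta(n)-\frac12\log n\to\infty$ means $L/\sqrt n\to\infty$. If Alice is silent ($T=0$), then $\X=\zero$. If she is active ($T=1$), she has a message $M$ that is uniform on $\{1,\dots,N\}$ and independent of $K$. A \emph{deterministic} encoder, as in~\cite{ZBJ}, makes $\X$ a function of $(M,K)$. A \emph{stochastic} encoder draws $\X$ from an arbitrary distribution depending on $(M,K)$. James knows the code, but not $T$, $M$, $K$ or Alice's private randomness.

\noindent\textbf{James' observations:} James sees $\Z\sim Q_\X$, where $(Q_x)$ is a channel from $\mathcal X$ to $\mathcal Z$. Let $\widehat Q$ be the law of $\Z$ when $T=1$. A sequence of codes is \emph{$(1-\epsilon_d)$-covert} if $\limsup_n\V(\widehat Q,Q_\zero)\le\epsilon_d$. Equivalently, the smallest possible sum of James' false alarm and missed detection probabilities is asymptotically at least $1-\epsilon_d$. We fix $\epsilon_d\in(0,1)$ and set
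\[
\tau=2\,\Qf^{-1}\!\left(\frac{1-\epsilon_d}{2}\right).
\]

\noindent\textbf{Jamming function:} After seeing all of $\Z$, James chooses $\mathbf S\in\mathcal S^n$, possibly at random, subject to $\sum_i\ell(S_i)\le\Lambda n$. We call such vectors \emph{admissible}. Here $\Lambda>0$, $\ell\ge0$, and some state $s_0$ has $\ell(s_0)=0$. Bob's symbols are then drawn independently, with $Y_i\sim W(\cdot|X_i,S_i)$.

\noindent\textbf{Decoder and covert capacity:} From $(\Y,K)$ Bob computes $\widehat M\in\{0,1,\dots,N\}$. His error probability is
\[
\Perr=\max\big[\PP(\widehat M\ne0\mid T=0)+\PP(\widehat M\ne M\mid T=1)\big],
\]
where the maximum is over jamming functions. A relative throughput $r$ is achievable if some $(1-\epsilon_d)$-covert sequence of codes, one for each large $n$, has $\Perr\to0$ and $\liminf_n(\log N)/\sqrt n\ge r$. The covert capacity $r^*$ is the supremum of the achievable $r$, or $0$ if there is none. It depends on the sequence $\Delta(n)$ and on the class of encoders.

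\noindent\textbf{Standing assumptions:} We use the customary conditions for a square-root law (compare~\cite{Bloch,WWZ}):
\begin{enumerate}
\item[(A1)] $Q_0$ has full support.
\item[(A2)] $Q_0$ is not in the convex hull of $\{Q_x:x\ne0\}$.
\item[(A3)] For each $y$ there is an $s$ with $W(y|0,s)>0$.
\end{enumerate}
The channel is \emph{additive} if $\mathcal X=\mathcal S$ is an abelian group with identity $0=s_0$ and $W(\cdot|x,s)$ depends only on $x+s$. For $p,q\in(0,\frac12)$, ADVC$(p|q)$ is the additive binary channel in which $(Q_x)$ is a BSC$(q)$, $Y=X\oplus S$, $\ell(s)=s$ and $\Lambda=p$.

\section{Main Results}\label{sec:results}
The capacity formula is a game between a sparse input distribution and a memoryless attack. Let $\Pi$ be the set of kernels $\pi(s|z)$ whose cost $\sum_{z,s}Q_0(z)\pi(s|z)\ell(s)$ is at most $\Lambda$. Each $\pi$ induces a channel to Bob,
\[
P^\pi_x(y)=\sum_{z,s}Q_x(z)\pi(s|z)W(y|x,s).
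\]
For a distribution $\beta$ on $\mathcal X$, put $J(\beta)=\D(Q_\beta\|Q_0)$ and $B_\pi(\beta)=\D(P^\pi_\beta\|P^\pi_0)$. For functions on $\mathcal Z$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(Q_0)$.

\begin{definition}[Profile]
A \emph{letter} is a distribution $\beta\ne\delta_0$ on $\mathcal X$. A \emph{profile} $a$ consists of masses $a_u\ge0$ on finitely many letters $\beta_u$, $u=1,2,\dots$, and a background $(\alpha_x)_{x\ne0}$ with $\alpha_x\ge0$. For deterministic encoders, only point masses count as letters and the background must be zero. We set
\begin{align*}
w_x(a)&=\alpha_x+\sum_ua_u\beta_u(x), & h_a&=\sum_{x\ne0}w_x(a)\Big(\frac{Q_x}{Q_0}-1\Big),\\
J(a)&=\sum_ua_uJ(\beta_u), & B_\pi(a)&=\sum_ua_uB_\pi(\beta_u),\qquad B(a)=\inf_{\pi\in\Pi}B_\pi(a).
\end{align*}
\end{definition}
A codeword built from $a$ marks about $a_u\sqrt n$ positions with $u$, and Alice draws her input at each of them privately from $\beta_u$. The background is sparse noise that carries no information. Profiles form a convex cone, on which $h_a$, $J$ and $B_\pi$ are linear and $B$ is concave. For each class of encoders define
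\begin{equation}\label{eq:C}
C(\sigma)=\sup\big\{B(a):\ \|h_a\|\le\tau,\ \ J(a)-B(a)\le\sigma\big\}.
\end{equation}

\begin{definition}
Bob \emph{has an advantage} if $B(a)>J(a)$ for some profile $a$. The channel is \emph{regular} if every $Q_x$ has full support and there is a compact convex set $\Pi^*\subseteq\Pi$ such that (i) $P_x^\pi$ has full support for all $x$ and all $\pi\in\Pi^*$, and (ii) $B(a)=\min_{\pi\in\Pi^*}B_\pi(a)$ for all $a$.
\end{definition}
A channel whose transition probabilities are all positive is regular, with $\Pi^*=\Pi$. Theorems~\ref{thm:short}--\ref{thm:ach} hold for each of the two classes of encoders.

\subsection{Impossibility of covert communication with $\Delta(n)\le\frac12\log n+O(1)$}
\begin{theorem}\label{thm:short}
Suppose that the channel is additive and $\liminf_nL/\sqrt n<\infty$. Then every $(1-\epsilon_d)$-covert sequence of codes has $\limsup_n\Perr>0$. In particular $r^*=0$.
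\end{theorem}

\subsection{An upper bound on the covert capacity}
\begin{theorem}\label{thm:upper}
(a) For every channel and every sequence $\Delta(n)$, we have $r^*\le C(\sigma)$.

(b) If the channel is regular, Bob has no advantage, and $\liminf_n\Delta(n)/n^{1/4}<\infty$, then $r^*=0$.
\end{theorem}

\subsection{Achievability with $\Delta(n)\ge\frac12\log n+\omega(1)$}
\begin{theorem}\label{thm:ach}
Suppose that $L/\sqrt n\to\infty$. Then $r^*=C(\sigma)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma>0$;
\item[(b)] Bob has an advantage;
\item[(c)] the channel is regular and $\Delta(n)/n^{1/4}\to\infty$.
\end{enumerate}
\end{theorem}
For a regular channel with $L/\sqrt n\to\infty$, exactly one of Theorem~\ref{thm:upper}(b) and Theorem~\ref{thm:ach} applies.

\subsection{The covert capacity of ADVC$(p|q)$}\label{sec:binary}
Let $d(\cdot\|\cdot)$ be the binary relative entropy. For $p<q$ and $\beta\in[0,1]$, put
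\begin{align*}
D_B(\beta)&=d\big(p+\beta(1-p/q)\,\big\|\,p\big), & I_B&=D_B(1), & \chi_B&=\frac{(1-p/q)^2}{p(1-p)},\\
D_J(\beta)&=d\big(q+\beta(1-2q)\,\big\|\,q\big), & I_J&=D_J(1), & \chi_J&=\frac{(1-2q)^2}{q(1-q)},
\end{align*}
and $t=\tau/\sqrt{\chi_J}$. Up to the base of the logarithm, $t$, $I_B$ and $I_J$ are the quantities of~\cite{ZBJ}.

\begin{theorem}\label{thm:binary}
Consider ADVC$(p|q)$. If $p\ge q$, or if $L/\sqrt n$ does not tend to infinity, then $r^*=0$. Otherwise the following hold.

(a) For deterministic encoders,
\[
r^*=\begin{cases}
tI_B, & I_B>I_J,\\[2pt]
I_B\min\Big\{t,\dfrac{\sigma}{I_J-I_B}\Big\}, & I_B<I_J.
\end{cases}
\]
If $I_B=I_J$, then $r^*=tI_B$ when $\Delta(n)/n^{1/4}\to\infty$, and $r^*=0$ otherwise.

(b) For stochastic encoders,
\begin{equation}\label{eq:stoch}
r^*=\max_{0<\beta\le1}D_B(\beta)\min\Big\{\frac t\beta,\ \frac{\sigma}{D_J(\beta)-D_B(\beta)}\Big\},
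\end{equation}
where the last fraction is read as $+\infty$ if $D_J(\beta)\le D_B(\beta)$. For $\sigma=0$ this is positive if and only if $\chi_B>\chi_J$. It then equals $tD_B(\beta^*)/\beta^*$, where $\beta^*$ is the largest $\beta\le1$ with $D_B(\beta)\ge D_J(\beta)$.
\end{theorem}

\begin{remark}
Private randomness is set aside in~\cite{ZBJ} as being of no help. This is correct in the region~\eqref{eq:old}, but not outside it. For $(p,q)=(0.14,0.25)$ we have $I_B\approx0.523<I_J\approx0.549$, while $\chi_B\approx1.61>\chi_J=4/3$. With a key of length $\log n$, the capacity is $0$ for deterministic encoders and about $0.42\,t$ for stochastic ones, with $\beta^*\approx0.75$. An unlimited key gives about $0.52\,t$.
\end{remark}

\subsection{Tools for the proofs}\label{sec:tools}
We use Fan's minimax theorem~\cite{Fan} in the following form. Let $F(\xi,\upsilon)$ be real-valued, continuous and convex in $\xi$ on a compact convex subset of a Euclidean space, and concave in $\upsilon$ on a convex set. Then $\min_\xi\sup_\upsilon F=\sup_\upsilon\min_\xi F$.

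By (A2) there is a function $g_0$ on $\mathcal Z$ with $Q_0g_0=0$ and $Q_xg_0\ge1$ for all $x\ne0$. Hence
\begin{equation}\label{eq:weight}
\sum_{x\ne0}w_x(a)\le\langle g_0,h_a\rangle\le\|g_0\|\,\|h_a\| .
\end{equation}
Fix a kernel $\pi^\circ$ with positive entries and cost at most $\Lambda/2$. For $0<\eta\le1$ let $\Pi_\eta=(1-\eta)\Pi+\eta\pi^\circ$. These sets grow as $\eta$ decreases. By (A1) and (A3), $P_0^\pi$ has full support for $\pi\in\Pi_\eta$. Write $|\beta|=1-\beta(0)$, so that $|\beta|\le Q_\beta g_0$. Pinsker's inequality and the bound $\D\le\chi^2$ give constants $c,c_\eta$ with
\begin{equation}\label{eq:quad}
|\beta|^2/c\le J(\beta)\le c|\beta|^2,\qquad B_\pi(\beta)\le c_\eta|\beta|^2\quad(\pi\in\Pi_\eta).
\end{equation}
Together with~\eqref{eq:weight}, this gives $B(a)\le B_{\pi^\circ}(a)\le c'\|h_a\|$ for a constant $c'$, so $C(\sigma)$ is finite. Since $B_\pi(a)$ is convex in $\pi$,
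\begin{equation}\label{eq:interior}
B(a)\le\min_{\pi\in\Pi_\eta}B_\pi(a)\le B(a)+c'\eta\|h_a\| .
\end{equation}
Finally, for a family $f=(f_u)$ of real functions on $\mathcal Y$, define
\[
\Phi_a(\pi,f)=\sum_ua_u\big[P^\pi_{\beta_u}f_u-P_0^\pi(e^{f_u}-1)\big].
\]
The next lemma is proved in Appendix~\ref{app:C}.

\begin{lemma}\label{lem:C}
(a) $B(a)=\sup_f\min_{\pi\in\Pi}\Phi_a(\pi,f)$. For regular channels the supremum is attained.

(b) The supremum in~\eqref{eq:C} is attained by a profile with at most $1+|\mathcal Z|+|\mathcal Z||\mathcal S|$ letters. Moreover $C(\sigma)\to C(0)$ as $\sigma\downarrow0$.

(c) For $\sigma>0$ there are $\lambda,\mu\ge0$ with $\lambda\sigma+\mu\tau\le C(\sigma)$ and
\begin{equation}\label{eq:dual}
(1+\lambda)B(a)\le\lambda J(a)+\mu\|h_a\|\qquad\text{for all }a .
\end{equation}
If $\sigma=\infty$, then $\lambda=0$ and $\lambda\sigma$ is read as $0$.
\end{lemma}

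\section{Proof of Theorem~\ref{thm:short}}\label{sec:p1}
For a constant $A$, call $\x$ \emph{light} if its weight is at most $A\sqrt n$, and \emph{heavy} otherwise. Let $\mathcal R_0=\{\z:\sum_ig_0(z_i)\le A\sqrt n/2\}$ and $\delta_A=4\max_zg_0(z)^2/A^2$. By Chebyshev's inequality,
\begin{equation}\label{eq:light}
Q_\zero(\mathcal R_0)\ge1-\delta_A,\qquad Q_\x(\mathcal R_0)\le\delta_A\quad\text{for heavy }\x .
\end{equation}
Thus $\V(\widehat Q,Q_\zero)\ge1-2\delta_A-\PP(\X\text{ light}\mid T=1)$. By covertness we can fix $A$ so that an active Alice sends a light word with probability at least $\zeta=(1-\epsilon_d)/2$ for large $n$.

We refine the spoofing attack of~\cite{ZBJ} by spoofing only some of the keys. Let $\zeta_k$ be the probability of a light word given $T=1$ and $K=k$. Put $\bar\ell=\max\{1,\max_s\ell(s)\}$ and
\[
L_0=\min\big\{L,\lfloor\Lambda\sqrt n/(A\bar\ell)\rfloor\big\}.
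\]
Let $\mathcal K$ consist of the $L_0$ keys with the largest $\zeta_k$, so that $\sum_{k\in\mathcal K}\zeta_k\ge\zeta L_0$. Independently for each $k\in\mathcal K$, James tosses a fair coin and runs Alice's encoder with key $k$ and a fresh message. He lets $\Xi_k$ be the output if the coin shows heads and the output is light. Otherwise he sets $\Xi_k=\zero$. He sends $\mathbf S=\sum_{k\in\mathcal K}\Xi_k$. This vector has weight at most $L_0A\sqrt n$, so it is admissible.

Condition on $K=k\in\mathcal K$ and compare two events.
\begin{itemize}
\item Under $T=0$: coin $k$ shows heads and James' word for key $k$ is light.
\item Under $T=1$: coin $k$ shows tails and Alice's word is light.
\end{itemize}
Both have probability $\zeta_k/2$. They give the same conditional law to $\X+\mathbf S$, and hence to $\widehat M$. Bob errs on the first event if $\widehat M\ne0$, and on the second if $\widehat M=0$. Therefore
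\[
\Perr\ge\sum_{k\in\mathcal K}\frac{\zeta_k}{2L}\ge\frac{\zeta L_0}{2L}.
\]
This is bounded away from zero along any subsequence on which $L=O(\sqrt n)$.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:p2}
From a good code we extract one input distribution. Its divergence from silence is at least about $\log N$ at Bob, and at most about $\log(NL)$ at James. A single-letter inequality then compares the two divergences.

\subsection{Two inequalities for $n$-letter inputs}
\begin{lemma}\label{lem:var}
Fix $A$. Let $(R_x)$ be a channel, possibly depending on $n\ge4$, such that all entries of $R_0$ are at least a constant $c_0>0$. Let $\nu$ be a nonzero measure of mass at most one on light words. Then there is a real function $F$ on output vectors with
\[
R_\zero e^F\le1,\qquad R_\nu\le e^{2A}e^FR_\zero\ \text{ pointwise},
\]
whose variance under every product measure is $O(\sqrt n\log^2n)$. If all entries of every $R_x$ are at least $c_0$, the variance is $O(\sqrt n)$. The implied constants depend only on $A$ and $c_0$.
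\end{lemma}
The proof is in Appendix~\ref{app:var}.

\begin{lemma}\label{lem:tensor}
Let $R_0$ have full support, let $\lambda,\mu\ge0$, and let $Q_0g=0$. Suppose that every letter $\beta$ satisfies
\begin{equation}\label{eq:single}
(1+\lambda)\D(R_\beta\|R_0)\le\lambda J(\beta)+\mu\,Q_\beta g .
\end{equation}
Let $\nu$ be a distribution on $\mathcal X^n$, required to be a point mass in the deterministic case. Then
\[
(1+\lambda)\D(R_\nu\|R_\zero)\le\lambda\D(Q_\nu\|Q_\zero)+\mu\,\E_{\X\sim\nu}\sum_iQ_{X_i}g .
\]
\end{lemma}
\begin{proof}
Let $\X\sim\nu$, and let $\Y\sim R_\X$ and $\Z\sim Q_\X$ be conditionally independent. Let $\beta_i$ be the conditional law of $X_i$ given $(Y_1^{i-1},Z_{i+1}^n)$. It is a letter or $\delta_0$, so it satisfies~\eqref{eq:single}. Let $D_i$ be the divergence of the law of $(Y_1^i,Z_{i+1}^n)$ from $R_0^i\times Q_0^{n-i}$. The chain rule gives $D_i-D_{i-1}=\E[\D(R_{\beta_i}\|R_0)-J(\beta_i)]$. Summing over $i$,
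\[
\D(R_\nu\|R_\zero)-\D(Q_\nu\|Q_\zero)=\sum_i\E\big[\D(R_{\beta_i}\|R_0)-J(\beta_i)\big].
\]
The law of $X_i$ given $Y_1^{i-1}$ is $\E[\beta_i\mid Y_1^{i-1}]$. So the chain rule and convexity give
\[
\D(R_\nu\|R_\zero)\le\sum_i\E\,\D(R_{\beta_i}\|R_0).
\]
Add $\lambda$ times the first relation to the second and apply~\eqref{eq:single}.
\end{proof}

\subsection{Extracting an input distribution}
Fix $\tau'>\tau$, a function $g$ with $Q_0g=0$ and $\|g\|\le1$, kernels $\pi_n\in\Pi_{n^{-1/3}}$, and a constant $H\ge0$. Put
\begin{equation}\label{eq:R}
\varepsilon=Hn^{-1/4},\qquad R_x=(1-\varepsilon)P_x^{\pi_n}+\varepsilon P_0^{\pi_n}.
\end{equation}
We consider two settings, one for each part of the theorem.
\begin{enumerate}
\item[(I)] $H=0$, and the entries of $P_0^{\pi_n}$ are bounded away from zero. We set $e_n=n^{1/4}\log n$.
\item[(II)] The entries of all $Q_x$ and all $P_x^{\pi_n}$ are bounded away from zero. We set $e_n=n^{1/4}$.
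\end{enumerate}

\begin{lemma}\label{lem:extract}
In either setting there is a constant $c_1$, independent of $H$, with the following property. For every $(1-\epsilon_d)$-covert sequence of codes with $\Perr\to0$ and all large $n$, there is a distribution $\nu$ on $\mathcal X^n$ with
\[
\E_\nu\sum_iQ_{X_i}g\le\tau'\sqrt n,\qquad
\D(Q_\nu\|Q_\zero)\le\log(NL)+c_1e_n,\qquad
\D(R_\nu\|R_\zero)\ge\log N-c_1e_n .
\]
If the encoder is deterministic, then $\nu$ is a point mass.
\end{lemma}
\begin{proof}
Let $q'=\Qf(\tau'/2)$ and $\zeta=(1-2q'-\epsilon_d)/4$, which is positive because $\tau'>\tau$. Choose $A$ so that $\delta_A\le\min\{\zeta,q'\}$ in~\eqref{eq:light}. Let $v=O(e_n^2)$ bound the variances in Lemma~\ref{lem:var} for both $(Q_x)$ and $(R_x)$. This bound does not depend on $H$. For $\omega=(m,k)$, let $\nu_\omega$ be the encoder's distribution restricted to light words, without normalization. When $\nu_\omega\ne0$, let $F_\omega$ be given by Lemma~\ref{lem:var} for $(Q_x)$ and $\nu_\omega$. Below, $\PP$ refers to $T=1$.

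\emph{Step 1: covertness.} Call a pair $(\omega,\x)$ \emph{hidden} if $\nu_\omega(\x)>0$ and
\begin{equation}\label{eq:hidden}
\sum_iQ_{x_i}g\le\tau'\sqrt n,\qquad Q_\x F_\omega\le\log(nNL)+\sqrt{v/q'} .
\end{equation}
Let $\mathcal R$ be the set of $\z\in\mathcal R_0$ such that $\sum_ig(z_i)\le\tau'\sqrt n/2$ and $F_\omega(\z)\le\log(nNL)$ for all $\omega$. By~\eqref{eq:light}, the central limit theorem, and Markov's inequality for each $e^{F_\omega}$,
\[
Q_\zero(\mathcal R)\ge1-\zeta-q'-o(1).
\]
Now take a pair $(\omega,\x)$ of positive probability that is not hidden. We claim that $Q_\x(\mathcal R)\le q'+o(1)$, uniformly over such pairs.
\begin{itemize}
\item If $\x$ is heavy, this is~\eqref{eq:light}.
\item If $\x$ is light and the first inequality in~\eqref{eq:hidden} fails, it follows from the central limit theorem. The convergence is uniform, since all but $A\sqrt n$ of the $Z_i$ have law $Q_0$ and the others contribute variance $O(\sqrt n)$ to $\sum_ig(Z_i)$.
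\item If $\x$ is light and the second inequality fails, it follows from Chebyshev's inequality for $F_\omega$.
\end{itemize}
Hence $\widehat Q(\mathcal R)\le\PP(\text{hidden})+q'+o(1)$. Covertness now gives $\PP(\text{hidden})\ge3\zeta-o(1)$.

\emph{Step 2: reliability.} Let $\mathcal D_\omega$ be the set of $\y$ decoded to $m$ under key $k$. Suppose James draws $S_i\sim\pi_n(\cdot|Z_i)$ independently, and replaces $\mathbf S$ by $(s_0,\dots,s_0)$ if it is not admissible. For a light input the total cost has mean at most $\Lambda n-\Lambda n^{2/3}/2+O(\sqrt n)$ and variance $O(n)$. The replacement therefore has probability $o(1)$, and
\begin{equation}\label{eq:rel}
\E\big[\mathbf 1\{\X\text{ light}\}\,P^{\pi_n}_\X(\mathcal D_{(M,K)}^c)\big]=o(1).
\end{equation}
The same holds with $R_\X$ in place of $P_\X^{\pi_n}$. In setting (I) the two are equal. In setting (II) we have $R_0=P_0^{\pi_n}$ and $\chi^2(R_x\|P_x^{\pi_n})=O(\varepsilon^2)$. For light $\x$ and any event $\mathcal E$, the Cauchy--Schwarz inequality then gives
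\[
R_\x(\mathcal E)^2\le P_\x^{\pi_n}(\mathcal E)\,\big(1+O(\varepsilon^2)\big)^{A\sqrt n}\le e^{O(H^2)}P_\x^{\pi_n}(\mathcal E),
\]
and Jensen's inequality transfers~\eqref{eq:rel} to $R_\X$.

For each key the sets $\mathcal D_\omega$ are disjoint, so $R_\zero(\mathcal D_\omega)\le n/N$ for all but a fraction $1/n$ of the $\omega$. Combining these facts with Step 1, we find one $\omega$ with $R_\zero(\mathcal D_\omega)\le n/N$ and a set $\mathcal G$ with $\nu_\omega(\mathcal G)\ge2\zeta$ such that, for every $\x\in\mathcal G$, the pair $(\omega,\x)$ is hidden and $R_\x(\mathcal D_\omega^c)\le1/10$.

\emph{Step 3: the divergences.} Let $\nu'$ be $\nu_\omega$ conditioned on $\mathcal G$. Let $F'$ be given by Lemma~\ref{lem:var} for $(R_x)$ and $\nu'$, and put $\theta=\log N-2\log n$. Then
\[
R_{\nu'}(F'<\theta)\le\tfrac1{10}+e^{2A+\theta}R_\zero(\mathcal D_\omega)\le\tfrac1{10}+e^{2A}/n\le\tfrac14 .
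\]
So the set $\mathcal G'=\{\x\in\mathcal G:R_\x(F'<\theta)\le\frac12\}$ has $\nu'(\mathcal G')\ge\frac12$. By Chebyshev's inequality, $R_\x F'\ge\theta-\sqrt{2v}$ for all $\x\in\mathcal G'$.

Let $\nu$ be $\nu_\omega$ conditioned on $\mathcal G'$, so that $\nu\le\nu_\omega/\zeta$. The variational formula for relative entropy gives
\[
\D(R_\nu\|R_\zero)\ge R_\nu F'-\log R_\zero e^{F'}\ge\theta-\sqrt{2v}.
\]
The pointwise bound in Lemma~\ref{lem:var} gives
\[
\D(Q_\nu\|Q_\zero)\le Q_\nu F_\omega+2A+\log(1/\zeta).
\]
Every word in the support of $\nu$ satisfies~\eqref{eq:hidden}, and the three claimed bounds follow.
\end{proof}

\subsection{Proof of part (a)}
Take $\sigma'=\sigma$ if $\sigma>0$, and any $\sigma'>0$ otherwise. Let $\lambda,\mu$ be given by Lemma~\ref{lem:C}(c) for $\sigma'$, and fix $\mu'>\mu$. By~\eqref{eq:interior} and~\eqref{eq:dual}, for small $\eta$ and every profile $a$,
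\[
\min_{\pi\in\Pi_\eta}\ \min_{g:\,Q_0g=0,\,\|g\|\le1}\big[(1+\lambda)B_\pi(a)-\lambda J(a)-\mu'\langle g,h_a\rangle\big]\le0 .
\]
The bracket is continuous and convex in $(\pi,g)$, and linear in $a$. By the minimax theorem, a single pair $(\pi,g)$ makes it nonpositive for all $a$. Profiles with one letter then show that~\eqref{eq:single} holds with $R=P^\pi$ and with $\mu'$ in place of $\mu$.

Apply Lemma~\ref{lem:extract} in setting (I) with $\pi_n=\pi$, and then Lemma~\ref{lem:tensor}. We obtain
\[
(1+\lambda)\log N\le\lambda\big(\log N+\Delta(n)\big)+\mu'\tau'\sqrt n+o(\sqrt n).
\]
Thus $r^*\le\lambda\sigma'+\mu'\tau'$. Letting $\mu'\downarrow\mu$ and $\tau'\downarrow\tau$ gives $r^*\le C(\sigma')$. If $\sigma=0$, let $\sigma'\downarrow0$ and use Lemma~\ref{lem:C}(b).\qed

\subsection{Proof of part (b)}
By assumption $\min_{\pi\in\Pi^*}[B_\pi(a)-J(a)]\le0$ for all $a$. The minimax theorem gives a $\pi\in\Pi^*$ with $B_\pi(\beta)\le J(\beta)$ for every letter $\beta$. Let $\pi_n=(1-n^{-1/3})\pi+n^{-1/3}\pi^\circ$, fix $H>0$, and define $R$ by~\eqref{eq:R}. By convexity and~\eqref{eq:quad}, for large $n$ and every letter,
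\[
\D(R_\beta\|R_0)\le(1-\varepsilon)\big(1+O(n^{-1/3})\big)J(\beta)\le(1-\varepsilon/2)J(\beta).
\]
This is~\eqref{eq:single} with $g=0$ and $\lambda/(1+\lambda)=1-\varepsilon/2$. Lemma~\ref{lem:extract} in setting (II) and Lemma~\ref{lem:tensor} give
\[
\log N-c_1n^{1/4}\le(1-\varepsilon/2)\big(\log N+\Delta(n)+c_1n^{1/4}\big).
\]
It follows that
\[
\frac{\log N}{\sqrt n}\le\frac2H\Big(\frac{\Delta(n)}{n^{1/4}}+2c_1\Big).
\]
Take the lower limit in $n$, and then let $H\to\infty$.\qed

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:p3}
The three cases follow from one coding lemma.

\begin{lemma}\label{lem:code}
Let $a$ be a profile with $\|h_a\|\le\tau$, and let $f$ satisfy $\min_{\pi\in\Pi}\Phi_a(\pi,f)\ge b>0$. Suppose that $L\le2^n$ and that $\gamma=\gamma(n)$ satisfies $\gamma/n^{1/4}\to\infty$, $\gamma L/n\to\infty$, and
\[
\log N\le b\sqrt n-2\gamma,\qquad\log(NL)\ge J(a)\sqrt n+2\gamma .
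\]
Then there is a $(1-\epsilon_d)$-covert sequence of codes with $N$ messages, $L$ keys and $\Perr\to0$.
\end{lemma}

\subsection{Coding scheme}
\noindent\textbf{Codebook generation:} Let $P_U(u)=a_u/\sqrt n$ for $u\ge1$, and put the remaining mass on $u=0$. Define the distribution $\beta_0$ by $\beta_0(x)=\alpha_x/(\sqrt nP_U(0))$ for $x\ne0$. Draw the $NL$ codewords $\uu_{mk}$ independently from $P_U^n$.

\noindent\textbf{Encoder:} Given $(m,k)$, Alice looks up $\uu=\uu_{mk}$ and draws $X_i\sim\beta_{u_i}$ independently. For the profiles allowed in the deterministic case, this uses no randomness.

\noindent\textbf{Decoding rule:} Put $f_0=0$ and $\psi(y)=\log\sum_uP_U(u)e^{f_u(y)}$. We say that $\uu$ \emph{passes} on $\y$ if its score
\[
\sum_i\big[f_{u_i}(y_i)-\psi(y_i)\big]
\]
is at least $b\sqrt n-\gamma$. With key $k$, Bob outputs $m$ if it is the only message for which $\uu_{mk}$ passes. Otherwise he outputs $0$. For $\UU\sim P_U^n$ the exponential of the score has mean one. Hence, for \emph{every} $\y$,
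\begin{equation}\label{eq:false}
\PP(\UU\text{ passes on }\y)\le e^{\gamma-b\sqrt n}\le e^{-\gamma}/N .
\end{equation}

\subsection{Proof of covertness}
Let $\bar Q=\sum_uP_U(u)Q_{\beta_u}=Q_0(1+h_a/\sqrt n)$, and define
\[
\imath(\uu,\z)=\sum_i\log\frac{Q_{\beta_{u_i}}(z_i)}{\bar Q(z_i)},\qquad
\Gamma=e^{J(a)\sqrt n+\gamma},\qquad
\rho=e^{\imath}\,\mathbf 1\{e^{\imath}\le\Gamma\}.
\]
Then $\Gamma\le e^{-\gamma}NL$, and $\E\rho(\UU,\z)\le1$ for each $\z$. Under the joint law of $(\UU,\Z)$, a term of $\imath$ is $O(1)$ if $U_i\ne0$ and $O(n^{-1/2})$ if $U_i=0$. So $\imath$ has variance $O(\sqrt n)$. Its mean is
\[
n\sum_uP_U(u)\D(Q_{\beta_u}\|\bar Q)=J(a)\sqrt n+O(1).
\]
Therefore $\PP(e^\imath>\Gamma)=O(\sqrt n/\gamma^2)=o(1)$.

We now use the standard soft-covering argument, as in~\cite{Bloch}. The ratio $\widehat Q(\z)/\bar Q^n(\z)$ is the average of the $NL$ independent variables $e^{\imath(\uu_{mk},\z)}$, each of mean one. Split each into $\rho$ and a remainder. Since $\rho(\UU,\z)$ has variance at most $\Gamma$,
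\[
\E\,\V(\widehat Q,\bar Q^n)\le\tfrac12\sqrt{\Gamma/(NL)}+\PP(e^\imath>\Gamma)=o(1).
\]
Next, $\log(\bar Q^n/Q_\zero)=\sum_i\log(1+h_a(Z_i)/\sqrt n)$ is asymptotically normal with variance $\|h_a\|^2$. Its limiting mean is $-\|h_a\|^2/2$ under $Q_\zero$ and $\|h_a\|^2/2$ under $\bar Q^n$. Hence
\[
\V(\bar Q^n,Q_\zero)\to1-2\Qf(\|h_a\|/2)\le\epsilon_d .
\]
So $\V(\widehat Q,Q_\zero)\le\epsilon_d+o(1)$ with probability $1-o(1)$ over the codebook.

\subsection{Proof of reliability}
Put $G_u(z,y|s)=\sum_x\beta_u(x)Q_x(z)W(y|x,s)$. Given the codeword $\uu$, the observation $\z$ and the state vector $\s$, the $Y_i$ are independent with laws $G_{u_i}(z_i,\cdot|s_i)/Q_{\beta_{u_i}}(z_i)$. We denote this law by $\PP_{\uu,\z,\s}$. It does not depend on the rest of the codebook. Call $\z$ \emph{typical} if its empirical distribution is within $n^{-1/4}$ of $Q_0$ in $\ell_1$ distance.

\begin{claim}\label{cl:score}
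Let $\z$ be typical and $\s$ admissible. Draw $\UU$ from the posterior $P_U^n(\uu)e^{\imath(\uu,\z)}$, and draw $\Y$ from $\PP_{\UU,\z,\s}$. Then $\UU$ fails to pass on $\Y$ with probability at most $\delta_n=O(\sqrt n/\gamma^2)$, uniformly in $\z$ and $\s$.
\end{claim}
\begin{proof}
The pairs $(U_i,Y_i)$ are independent. At a position where $(z_i,s_i)=(z,s)$, their law is $P_U(u)G_u(z,y|s)/\bar Q(z)$. This equals $n^{-1/2}a_uG_u(z,y|s)/Q_0(z)+O(1/n)$ for $u\ne0$, and $W(y|0,s)+O(n^{-1/2})$ for $u=0$. Also
\[
\psi(y)=n^{-1/2}\sum_{u\ge1}a_u\big(e^{f_u(y)}-1\big)+O(1/n).
\]
So the $i$th term of the score has second moment $O(n^{-1/2})$ and mean $n^{-1/2}\phi(z,s)+O(1/n)$, where
\[
\phi(z,s)=\sum_{u\ge1}a_u\sum_y\Big[\frac{G_u(z,y|s)}{Q_0(z)}f_u(y)-W(y|0,s)\big(e^{f_u(y)}-1\big)\Big].
\]
For every kernel $\pi$ we have $\sum_{z,s}Q_0(z)\pi(s|z)\phi(z,s)=\Phi_a(\pi,f)$.

The conditional type of $\s$ given $\z$ is a kernel of cost at most $\Lambda+O(n^{-1/4})$. Moving a fraction $O(n^{-1/4})$ of its mass to $s_0$ gives a kernel $\pi\in\Pi$. The joint type of $(\z,\s)$ is within $O(n^{-1/4})$ of $Q_0(z)\pi(s|z)$. The score therefore has mean at least $b\sqrt n-O(n^{1/4})$ and variance $O(\sqrt n)$. Chebyshev's inequality finishes the proof.
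\end{proof}

We use the following Chernoff bound. If the $\xi_j\in[0,\kappa]$ are independent and $\sum_j\E\xi_j\le\bar m$, then for $v>0$,
\begin{equation}\label{eq:chernoff}
\PP\Big(\sum_j\xi_j\ge v\Big)\le(e\bar m/v)^{v/\kappa}.
\end{equation}
Fix $\eta>0$. In the rest of this subsection, ``with high probability'' refers to the codebook.

\subsubsection{Transmission status $T=1$}
Let $E_0$ be the probability, given the codebook, that $\Z$ is atypical or $e^{\imath(\uu_{MK},\Z)}>\Gamma$. Its mean is $o(1)$, so $E_0\le\eta$ with high probability. For every jamming function, the error probability is at most
\begin{equation}\label{eq:split}
E_0+\sum_{\z\text{ typical}}\bar Q^n(\z)\max_{\s\text{ admissible}}\Big[E_1(\z,\s)+\frac1L\sum_kE_{2,k}(\z,\s)\Big],
\end{equation}
where
\begin{align*}
E_1(\z,\s)&=\frac1{NL}\sum_{m,k}\rho(\uu_{mk},\z)\,\PP_{\uu_{mk},\z,\s}(\uu_{mk}\text{ does not pass}),\\
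E_{2,k}(\z,\s)&=\frac1N\sum_m\rho(\uu_{mk},\z)\,\PP_{\uu_{mk},\z,\s}(\uu_{m'k}\text{ passes for some }m'\ne m).
\end{align*}
Fix a typical $\z$ and an admissible $\s$. There are $e^{O(n)}$ such pairs.

The quantity $E_1$ is a sum of independent terms in $[0,e^{-\gamma}]$, and its mean is at most $\delta_n$ by Claim~\ref{cl:score}. For large $n$,~\eqref{eq:chernoff} gives $\PP(E_1\ge\eta)\le\exp(-\eta e^\gamma)=e^{-\omega(n)}$.

The terms within $E_{2,k}$ are dependent. However, the variables $E_{2,k}$ for different keys are independent, and $\E E_{2,k}\le e^{-\gamma}$ by~\eqref{eq:false}. We first bound their size. Let $\kappa=\max\{e^2,n^2\Gamma/N\}$. By~\eqref{eq:chernoff},
\[
\PP\Big(\frac1N\sum_m\rho(\uu_{mk},\z)\ge\kappa\Big)\le(e/\kappa)^{\kappa N/\Gamma}\le e^{-n^2}.
\]
Since $L\le2^n$, with high probability $E_{2,k}(\z,\s)\le\kappa$ for all $k$, $\z$ and $\s$. Now apply~\eqref{eq:chernoff} across the keys:
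\begin{equation}\label{eq:keys}
\PP\Big(\sum_k\min\{E_{2,k},\kappa\}\ge\eta L\Big)\le\big(e^{1-\gamma}/\eta\big)^{\eta L/\kappa}=e^{-\omega(n)}.
\end{equation}
The last step holds because $L/\kappa\ge\min\{L/e^2,\,e^\gamma/n^2\}$ and $\gamma L/n\to\infty$.

A union bound over $(\z,\s)$ shows that~\eqref{eq:split} is at most $3\eta$ with high probability.

\subsubsection{Transmission status $T=0$}
Now $\mathbf S$ is independent of $K$. Let $E_{3,k}(\s)$ be the probability that some codeword with key $k$ passes when the input is $\zero$ and the state vector is $\s$. The error probability is at most $\max_\s\frac1L\sum_kE_{3,k}(\s)$. For fixed $\s$ these variables are independent, lie in $[0,1]$, and have mean at most $e^{-\gamma}$ by~\eqref{eq:false}. The bound~\eqref{eq:keys} applies to them with $\kappa=1$. Hence the maximum is at most $\eta$ with high probability.

Since $\eta$ was arbitrary, some sequence of codebooks is both covert and reliable. This proves Lemma~\ref{lem:code}.\qed

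\subsection{Choice of parameters}
By Theorem~\ref{thm:upper}(a) it suffices to prove $r^*\ge C(\sigma)$, and we may assume $C(\sigma)>0$. Discarding all but $n$ bits of the key changes neither $\sigma$ nor the hypotheses. Let $a^*$ be optimal in~\eqref{eq:C}.

In case (a) let $a'=0$. In case (b) let $a'$ satisfy $B(a')>J(a')$, scaled so that $\|h_{a'}\|\le\tau$. For $\eta\in(0,1)$, the profile $a=(1-\eta)a^*+\eta a'$ satisfies
\[
\|h_a\|\le\tau,\qquad B(a)\ge(1-\eta)C(\sigma),\qquad J(a)<B(a)+\sigma .
\]
Choose $0<r<b<B(a)$ with $r+\sigma>J(a)$, and choose $f$ by Lemma~\ref{lem:C}(a). Lemma~\ref{lem:code} applies with $N=\lfloor e^{r\sqrt n}\rfloor$ and $\gamma=\delta\sqrt n$ for small $\delta>0$. Its condition $\gamma L/n\to\infty$ is exactly $L/\sqrt n\to\infty$. Let $r\uparrow B(a)$ and $\eta\downarrow0$.

In case (c) we may assume $\sigma=0$. Take $a=a^*$ and $b=B(a)=C(0)$, so that $J(a)\le b$. By regularity and Lemma~\ref{lem:C}(a), some $f$ has $\min_\pi\Phi_a(\pi,f)=b$. Lemma~\ref{lem:code} applies with $\gamma=\frac15\min\{\Delta(n),n^{1/3}\}$ and $N=\lfloor e^{b\sqrt n-2\gamma}\rfloor$.\qed

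\section{Proof of Theorem~\ref{thm:binary}}\label{sec:p4}
If $L/\sqrt n\not\to\infty$, then Theorem~\ref{thm:short} applies. If $p\ge q$, the kernel $S=Z$ lies in $\Pi$ and makes $Y$ independent of $X$. Then $B\equiv0$, and $r^*=0$ by Theorem~\ref{thm:upper}(a). From now on, assume that $p<q$ and $L/\sqrt n\to\infty$.

\subsection{The worst attack}
Let $\pi^*(1|1)=p/q$ and $\pi^*(1|0)=0$; this is the myopic attack of~\cite{ZBJ}. The channel $P^{\pi^*}$ flips a $0$ with probability $p$ and a $1$ with probability $p_1=p(1-q)/q$. Any $\pi\in\Pi$ flips them with probabilities
\[
p'=q\pi(1|1)+(1-q)\pi(1|0)\le p,\qquad
p_1'=(1-q)\pi(1|1)+q\pi(1|0)\le\frac{1-q}qp'\le p_1 .
\]
Put $\kappa=(1-p-p_1)/(1-p'-p_1')\in(0,1]$. Following $P^\pi$ by the binary channel with flip probabilities $p-\kappa p'$ and $p_1-\kappa p_1'$ produces $P^{\pi^*}$. By data processing, $B=B_{\pi^*}$. In particular the channel is regular, with $\Pi^*=\{\pi^*\}$.

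Identify a letter with its probability $\beta\in(0,1]$ of the symbol $1$. Then
\[
B(a)=\sum_ua_uD_B(\beta_u),\qquad J(a)=\sum_ua_uD_J(\beta_u),\qquad
\|h_a\|=\sqrt{\chi_J}\Big(\alpha_1+\sum_ua_u\beta_u\Big).
\]
The background only increases $\|h_a\|$, so we may drop it.

\subsection{Deterministic encoders}
The only letter is $\beta=1$. Thus $C(\sigma)=\max\{wI_B:0\le w\le t,\ w(I_J-I_B)\le\sigma\}$, and Bob has an advantage exactly when $I_B>I_J$. In that case Theorem~\ref{thm:ach}(b) applies. If $I_B<I_J$, use Theorem~\ref{thm:ach}(a) for $\sigma>0$, and Theorem~\ref{thm:upper}(a) with $C(0)=0$ for $\sigma=0$. If $I_B=I_J$, use Theorems~\ref{thm:ach}(c) and~\ref{thm:upper}(b). This proves part (a).

\subsection{Stochastic encoders}
Differentiation gives $D_J''=1/A_J$ and $D_B''=1/A_B$, where
\[
A_J(\beta)=\frac1{\chi_J}+\beta-\beta^2,\qquad A_B(\beta)=\frac1{\chi_B}+\frac{1-2p}{1-p/q}\,\beta-\beta^2 .
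\]
Both are positive on $[0,1]$.

Let $\sigma>0$. We show that an optimal profile $a$ uses only one letter. With $\lambda,\mu$ from Lemma~\ref{lem:C}(c), the function
\[
\Psi(\beta)=(1+\lambda)D_B(\beta)-\lambda D_J(\beta)-\mu\sqrt{\chi_J}\,\beta
\]
is nonpositive on $[0,1]$ and vanishes at $0$. Moreover,
\[
C(\sigma)=B(a)\le\lambda\big(J(a)-B(a)\big)+\mu\|h_a\|\le\lambda\sigma+\mu\tau\le C(\sigma).
\]
Equality holds throughout, so every letter of positive mass is a zero of $\Psi$.

Suppose that $\Psi$ has two zeros $0<\beta_1<\beta_2\le1$. The sign of $\Psi''$ is that of $(1+\lambda)A_J-\lambda A_B$, a quadratic with leading coefficient $-1$. So $\Psi$ vanishes identically on no interval, and the set $\{\Psi''>0\}$ is an interval. As $\Psi\le0$, it can be concave on neither $[0,\beta_1]$ nor $[\beta_1,\beta_2]$. Hence $\Psi''>0$ somewhere on each side of $\beta_1$, and therefore at $\beta_1$. This is impossible at an interior maximum.

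A mass $m$ on one letter $\beta$ is feasible exactly when $m\beta\le t$ and $m(D_J(\beta)-D_B(\beta))\le\sigma$. With Theorem~\ref{thm:ach}(a), this gives~\eqref{eq:stoch} for $\sigma>0$.

Now let $\sigma=0$. The function $D_B-D_J$ and its derivative vanish at $0$. Its second derivative has the sign of $A_J-A_B$. This is an affine function that equals $1/\chi_J-1/\chi_B$ at $0$, and it is strictly decreasing because $p/q>2p$.
\begin{itemize}
\item If $\chi_B\le\chi_J$, then $D_B<D_J$ on $(0,1]$. Hence $C(0)=0$ and $r^*=0$, in agreement with~\eqref{eq:stoch}.
\item If $\chi_B>\chi_J$, then $D_B>D_J$ on $(0,\beta^*)$ and $D_B<D_J$ on $(\beta^*,1]$. Bob has an advantage, so $r^*=C(0)=\lim_{\sigma\downarrow0}C(\sigma)$. For each $\delta>0$, the values $\beta\ge\beta^*+\delta$ contribute $O(\sigma)$ to~\eqref{eq:stoch}. Since $D_B(\beta)/\beta$ is continuous and increasing, the limit is $tD_B(\beta^*)/\beta^*$. This is the value of~\eqref{eq:stoch} at $\sigma=0$.\qed
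\end{itemize}

\section{Concluding Remarks}\label{sec:conc}
The covert capacity of ADVC$(p|q)$ is now known for all parameters, all key lengths and both classes of encoders. For general channels it is given by~\eqref{eq:C} at every positive key rate. We mention two directions that this paper does not settle.

\emph{(1) Short keys on general channels:} When $L/\sqrt n\to\infty$, the only case left open is an irregular channel with $\sigma=0$, no advantage for Bob, and $C(0)>0$. When $L=O(\sqrt n)$, our converse in Theorem~\ref{thm:short} covers only additive channels. Other channels can need less key, as the case of a passive adversary shows.

\emph{(2) Complexity and second-order terms:} Our codes are random, and decoding takes time $e^{O(\sqrt n)}$. We do not know whether polynomial-time codes reach the capacity with a logarithmic key. The analogue under jamming of the second-order results in~\cite{TB,ZZL} also remains open.

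\appendices
\section{Proof of Lemma~\ref{lem:C}}\label{app:C}
\emph{(a)} Optimizing each value $f(y)$ separately shows that $\D(P\|P')=\sup_f[Pf-P'(e^f-1)]$. Hence $B_\pi(a)=\sup_f\Phi_a(\pi,f)$. The function $\Phi_a$ is linear in $\pi$ and concave in $f$, so the minimax theorem gives the formula.

For a regular channel, let $\pi^*\in\Pi^*$ attain $B(a)$, and put $f_u=\log(P^{\pi^*}_{\beta_u}/P_0^{\pi^*})$. Then $\Phi_a(\pi^*,f)=B(a)$. For $\pi\in\Pi$, direct differentiation shows that the derivative of $B_{(1-\eta)\pi^*+\eta\pi}(a)$ at $\eta=0$ is $\Phi_a(\pi,f)-\Phi_a(\pi^*,f)$. It is nonnegative because $\pi^*$ is a minimizer over $\Pi$. So this $f$ attains the supremum.

\emph{(b)} Let $C^+=\lim_jC(\sigma+1/j)$, so that $C^+\ge C(\sigma)$. Take a profile that is feasible for $\sigma+1/j$ and within $1/j$ of optimal. Take $f$ within $1/j$ of the supremum in (a). Consider the vector consisting of $J$, the contribution of the letters to $h$, and the coefficients of the linear form $\Phi(\cdot,f)$. It lies in a space of dimension $d_0=1+|\mathcal Z|+|\mathcal Z||\mathcal S|$, and it is a nonnegative combination of one vector per letter. By Carath\'eodory's theorem for cones, at most $d_0$ of these letters, with new masses, give the same vector. By (a), this lowers $B$ by at most $1/j$. We thus obtain profiles $a^j$ with at most $d_0$ letters and
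\[
\|h_{a^j}\|\le\tau,\qquad J(a^j)-B(a^j)\le\sigma+2/j,\qquad B(a^j)\ge C^+-2/j .
\]
By~\eqref{eq:weight}, we can pass to a subsequence on which the number of letters is constant and on which $B(a^j)$, the backgrounds, the letters $\beta_u^j$ and the vectors $(a_u^j\beta_u^j(x))_{x\ne0}$ all converge.

If $\beta_u^j$ has a limit other than $\delta_0$, then $a_u^j$ converges, and we keep the limiting letter and mass. If $\beta_u^j\to\delta_0$, we add the limit of $(a_u^j\beta_u^j(x))_{x\ne0}$ to the background. This cannot occur in the deterministic case. By~\eqref{eq:quad}, the contributions of such a letter to $J$, and to $B_\pi$ for $\pi\in\Pi_\eta$, tend to zero.

The resulting profile $a$ has $h_a=\lim h_{a^j}$ and $J(a)=\lim J(a^j)$. For every $\eta$ and every $\pi\in\Pi_\eta$, it has $B_\pi(a)=\lim B_\pi(a^j)\ge\lim B(a^j)$. By~\eqref{eq:interior}, $B(a)\ge\lim B(a^j)$. So $a$ is feasible for $\sigma$ and $B(a)\ge C^+$. This proves both attainment and continuity.

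\emph{(c)} For $\sigma=\infty$, homogeneity gives~\eqref{eq:dual} with $\lambda=0$ and $\mu=C(\infty)/\tau$. For $0<\sigma<\infty$, problem~\eqref{eq:C} maximizes a concave function under two convex constraints. Its value is finite, and $a=0$ is strictly feasible. The Lagrange multiplier theorem~\cite[Sec.~8.3]{Luenberger} therefore gives $\lambda,\mu\ge0$ with
\[
B(a)-\lambda\big(J(a)-B(a)-\sigma\big)-\mu\big(\|h_a\|-\tau\big)\le C(\sigma)\qquad\text{for all }a .
\]
Taking $a=0$ gives $\lambda\sigma+\mu\tau\le C(\sigma)$. Replacing $a$ by large multiples of itself gives~\eqref{eq:dual}.\qed

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}
Let $\tilde R_x=(1-n^{-1/2})R_x+n^{-1/2}R_0$ and $F=\log(\tilde R_\nu/R_\zero)$. Then $R_\zero e^F\le1$. Since $\tilde R_0=R_0$, every light $\x$ satisfies
\[
R_\x\le(1-n^{-1/2})^{-A\sqrt n}\tilde R_\x\le e^{2A}\tilde R_\x .
\]
This gives the pointwise bound.

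Put $\xi(x,y)=\log(\tilde R_x(y)/R_0(y))$ and $\bar\xi=\max|\xi|$. Then $\xi(0,\cdot)=0$ and $\bar\xi=O(\log n)$. Under the stronger hypothesis, $\bar\xi=O(1)$. Let $\nu_\y$ be the probability distribution proportional to $\nu(\x)\tilde R_\x(\y)$, and let $m_i(\y)=\nu_\y(x_i\ne0)$. If $\y'$ differs from $\y$ only in position $i$, Jensen's inequality gives
\[
F(\y')-F(\y)=\log\E_{\X\sim\nu_\y}e^{\xi(X_i,y_i')-\xi(X_i,y_i)}\ge-2\bar\xi\,m_i(\y).
\]
Let $\Y$ have independent coordinates, and let $\Y^{(i)}$ be $\Y$ with coordinate $i$ resampled. The Efron--Stein inequality~\cite[Thm.~3.1]{BLM} states that
\[
\operatorname{Var}F(\Y)\le\sum_i\E\big(F(\Y)-F(\Y^{(i)})\big)_+^2 .
\]
The right side is at most $4\bar\xi^2\,\E\sum_im_i(\Y)^2$. Since $\nu_\y$ is supported on light words, $\sum_im_i^2\le\sum_im_i\le A\sqrt n$. The variance is therefore at most $4\bar\xi^2A\sqrt n$.\qed

\end{document}
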